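# Regularly closed fields and strongly projective groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

Koenigsmann proved that a field which is regularly closed with respect to finitely many independent valuations has an absolute Galois group that is strongly projective relative to the decomposition groups. For infinite families, Haran, Jarden and Pop obtained this under the stronger hypothesis of block approximation. We derive it from the local-global principle alone, for every set of valuations and orderings which does not accumulate at the trivial valuation, and we show that this last condition cannot be omitted. We deduce a Galois-theoretic characterization of strongly projective groups, and we prove that for proper families block approximation is itself a consequence of the local-global principle.

# Introduction

Let $K$ be a field with separable closure $K^{sep}$ and absolute Galois group $G_K$, and let $\mathcal K$ be a set of intermediate fields. $K$ is **regularly closed** (or **pseudo closed**) w.r.t. $\mathcal K$ if a geometrically integral affine $K$-variety has a $K$-rational point as soon as it has a simple $F$-rational point for every $F\in\mathcal K$. For a set $S$ of valuations and orderings of $K$, 'regularly closed w.r.t. $S$' refers to the henselisations and real closures at the members of $S$.

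We call $S$ **uniformly non-trivial** if there is a finite set $T\subseteq K^\times$ such that no valuation in $S$ vanishes on all of $T$. Equivalently, the trivial valuation is not in the closure of the valuations in $S$, for the patch topology. Every compact set of non-trivial valuations has this property.

A **family** in a profinite group $G$ is a non-empty set $\mathcal G$ of closed subgroups which is stable under conjugation and under passing to closed subgroups. We write $\mathcal G_S$ for the family in $G_K$ generated by the absolute Galois groups of the henselisations and real closures at $S$.

A **finite embedding problem** $(\alpha,\beta,\mathcal A)$ for $G$ consists of epimorphisms $\alpha:G\to B$ and $\beta:A\to B$, with $A$ finite, and a family $\mathcal A$ in $A$. A **solution** is a homomorphism $\gamma:G\to A$ with $\beta\gamma=\alpha$. A **local solution** on $\Gamma\le G$ is a homomorphism $\Gamma\to A$ which lifts $\alpha|_\Gamma$ and whose image belongs to $\mathcal A$. Following Pop, $G$ is **strongly projective relative to** $\mathcal G$ if every finite embedding problem with local solutions on all $\Gamma\in\mathcal G$ has a **strong solution**, i.e. a solution $\gamma$ with $\gamma(\Gamma)\in\mathcal A$ for all $\Gamma\in\mathcal G$.

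Our main result is

**Theorem 1** *Let $K$ be regularly closed w.r.t. a uniformly non-trivial set $S$ of valuations and orderings. Then $G_K$ is strongly projective relative to $\mathcal G_S$.*

No independence, compactness or approximation property is assumed. The characteristic, the residue fields and the value groups are arbitrary. In fact the valuations at which the solution is controlled need not be related to the local-global principle at all. Write $D_w\le G_K$ for the decomposition group of a valuation $w$ of $K^{sep}$.

**Theorem 1'** *Let $K$ be an infinite field which is regularly closed w.r.t. an arbitrary set $\mathcal K$. Let $(\alpha,\beta,\mathcal A)$ be a finite embedding problem for $G_K$ with a local solution on $G_F$ for every $F\in\mathcal K$, and let $T\subseteq K^\times$ be finite. Then there is a solution $\gamma$ such that $\gamma(D_w)\in\mathcal A$ for every valuation $w$ of $K^{sep}$ which does not vanish on all of $T$, and $\gamma(\Gamma)\in\mathcal A$ for every $\Gamma\le G_K$ of order $2$.*

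For $S=\emptyset$, Theorem 1 is Ax's theorem on PAC fields. For finitely many independent valuations it is Theorem 2 of Koenigsmann's paper [Ko] (see Proposition 1.4 and Remark 1.5 there for the comparison of definitions, and also [HJ]). For compact families, Pop ([Po], Theorem 3.3) obtained solutions without control of the groups $\gamma(\Gamma)$. He proved strong projectivity when the local groups have 'large quotients', as in the real and $p$-adic cases (see also [HJP1]).

The earlier results on infinite families with general local groups ask for more than the local-global principle. Ershov treats $RC^\star$-fields [Er1] and fields with an arithmetic local-global principle [Er2]. Haran, Jarden and Pop assume block approximation ([HJP2], Main Theorem (a)). As they explain, the difficulty was an imbalance: the local-global principle was known to give relative projectivity, while the construction of fields from groups needs strong projectivity. Theorem 1 removes this imbalance.

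To state the resulting equivalence, call a family $\mathcal G$ **closed** if it contains every closed subgroup which, modulo each open normal subgroup of $G$, lies in a member of $\mathcal G$. If $G$ acts on a non-empty profinite space $X$, let $\mathcal G_X$ be the family of closed subgroups having a fixed point. Call $X$ **separated** if each $g\ne1$ has at most one fixed point.

**Theorem 2** *Let $\mathcal G$ be a closed family in a profinite group $G$. Assume that $G$ is countably based, or that $\mathcal G=\mathcal G_X$ for some separated $X$. Then the following are equivalent:*

*(1) $G$ is strongly projective relative to $\mathcal G$, and for some field $k$ there is a homomorphism $G\to G_k$ which is injective on every member of $\mathcal G$.*

*(2) $(G,\mathcal G)\cong(G_K,\mathcal G_S)$ for a field $K$ which is regularly closed w.r.t. a compact set $S$ of non-trivial valuations.*

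*Moreover, given (1), one can have $\operatorname{char}K=\operatorname{char}k$ and the valuations in $S$ pairwise independent.*

For finitely many subgroups, the homomorphism in (1) exists once each of them is an absolute Galois group ([Ko], Theorem 1'). For infinite families it has to be required, as in Mel'nikov's work on free products [M]. For proper group structures, (1) $\Rightarrow$ (2) is due to Haran, Jarden and Pop ([HJP2], Main Theorem (b)), following [Po], Theorem 3.4. We give a short proof along the same general lines which does not need properness.

One would like to omit the remaining hypotheses in both theorems. This is impossible.

**Theorem 3** *(a) In every characteristic there is a field $K$, regularly closed w.r.t. a countable set $S$ of pairwise independent non-trivial valuations, such that $\mathcal G_S$ is closed but $G_K$ is not strongly projective relative to $\mathcal G_S$.*

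*(b) There is a profinite group with a closed family which satisfies condition (1) of Theorem 2, but not condition (2).*

Finally, let $S$ be a compact set of valuations and $\tilde S$ the set of their prolongations to $K^{sep}$. **Block approximation** is the following property. Let $V\subseteq\mathbf A^d$ be a smooth geometrically integral affine $K$-variety, and let $w\mapsto a_w\in V(K^{sep})$ and $w\mapsto\epsilon_w\in K^\times$ be locally constant $G_K$-equivariant maps on $\tilde S$. Then some $y\in V(K)$ satisfies $w(y_i-a_{w,i})>w(\epsilon_w)$ for all $w\in\tilde S$ and all $i$.

This can fail in the situation of Theorem 1, where $S$ may contain dependent valuations. However, we have

**Theorem 4** *Let $K$ be regularly closed w.r.t. a compact set $S$ of non-trivial valuations. Assume that $D_w\not\subseteq D_{w'}$ for distinct $w,w'\in\tilde S$, and that some open subgroup of $G_K$ contains no $D_w$ with $w\in\tilde S$. Then block approximation holds.*

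Both assumptions are satisfied if $\tilde S$ has at least two points and is proper in the sense of [HJP2] (Lemma 1.5 and Remark 2.1 there). Approximation theorems of this kind were known for finitely many valuations or topologies ([HP], [MR]), for orderings [FHV], and for valuations with bounded residue fields [HJP3].

Our method is to put the local conditions into the equations of the variety, so that nothing has to be approximated. If a valuation has only one prolongation to a finite extension, then elements of norm one are units, and sums of their traces are integral. In a Galois algebra which is not a field, on the other hand, every scalar is a signed sum of four such traces (Lemma 2.3). Thus one can exclude a given decomposition group by equations, at all valuations with a pole at a given element, and still keep the local points. Norms and traces are used in a related way in the theorem of Frey and Prestel ([FJ], Section 11.5). Sums of traces of norm-one quaternions are the basis of Poonen's definition of $\mathbf Z$ in $\mathbf Q$ [Pn].

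Theorems 1 and 1' depend only on Sections 2.2 and 3.

# 1 Separated $G$-spaces

Homomorphisms of profinite groups are continuous. A **$G$-space** is a non-empty profinite space $X$ with a continuous left action of $G$. It is the inverse limit of its finite quotients, by which we always mean quotients as a $G$-space. The stabilizer of $x$ is denoted by $G_x$. A $G$-set is **discrete** if all stabilizers are open.

The family $\mathcal G_X$ is closed. Indeed, if the closed sets $\{x\mid\Gamma x\subseteq Ux\}$ are non-empty for all open normal $U$, then they have a common point, and $\Gamma$ fixes it.

## 1.1 Lifting equivariant maps

The first lemma takes the place of the 'special partitions' of [Po] and [HJP2].

**Lemma 1.1** *Let $X$ be a $G$-space, $J\to J_0$ a map of discrete $G$-sets, and $f:X\to J_0$ a locally constant equivariant map. If each $f(x)$ has a preimage fixed by $G_x$, then $f$ lifts to a locally constant equivariant map $X\to J$.*

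*Proof:* Let $j$ be such a preimage of $f(x)$. By compactness, there is a finite quotient of $X$ through which $f$ factors and in which the image $\bar x$ of $x$ satisfies $G_{\bar x}\subseteq G_j$. Then $g\bar x\mapsto gj$ defines a lift on an invariant clopen neighbourhood of $x$. Finitely many of these neighbourhoods cover $X$, and we may make them disjoint. $\square$

**Lemma 1.2** *Let $X$ be a separated $G$-space, $f$ a locally constant function on $X$, and $U\le G$ open. Then $f$ factors through a finite quotient $\bar X$ with the following property: if $g\in G_x\setminus U$ fixes $b\in\bar X$, then $f(b)=f(x)$.*

*Proof:* The triples $(g,x,x')$ with $g\in G_x\setminus U$ and $f(x)\neq f(x')$ form a compact set. On it we have $gx'\ne x'$. Hence, in every sufficiently fine finite quotient, $gx'$ and $x'$ have different images for all these triples. $\square$

The next result is a relative form of Gruenberg's theorem on projective groups (compare [HJP2], Proposition 4.2).

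**Proposition 1.3** *Let $X$ be a separated $G$-space such that $G$ is strongly projective relative to $\mathcal G_X$. Let $\pi:E\to G$ be an epimorphism of profinite groups with kernel $N$. Let $Y$ be an $E$-space and $p:Y\to X$ a continuous equivariant surjection such that $N$ acts simply transitively on each fibre. Then $\pi$ has a homomorphic section $s$, and $p$ has a continuous section $\sigma$, with $\sigma(gx)=s(g)\sigma(x)$.*

*Proof:* Assume first that $N$ is finite. Choose a finite quotient $\bar Y$ of $Y$ on which $N$ acts freely, and an open normal subgroup $M$ of $E$ acting trivially on $\bar Y$. Then $M\cap N=1$. With $f:X\to\bar Y/N$ the induced map, we have
$$Y=X\times_{\bar Y/N}\bar Y.$$
Apply Lemma 1.2 to $f$ and $\pi(M)$ to obtain $\bar X$. Choose $M'\le M$, open and normal in $E$, which acts trivially on $\bar X$.

Consider the embedding problem with $A=E/M'$ and $B=G/\pi(M')$, where $\mathcal A$ is generated by the images of the stabilizers $E_y$. Since $\pi$ maps $E_y$ isomorphically onto $G_{p(y)}$, it has local solutions. As $E=G\times_BA$, a strong solution gives a section $s$ of $\pi$ such that for each $x$ there is some $y$ with $s(G_x)\subseteq E_yM'$.

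For such $x$ and $y$, the group $s(G_x)$ fixes the image $\bar y\in\bar Y$ of $y$, and $G_x$ fixes the image of $p(y)$ in $\bar X$. If $G_x\not\subseteq\pi(M)$, then $f(p(y))=f(x)$, so $\bar y$ lies over $f(x)$. If $G_x\subseteq\pi(M)$, then $s(G_x)$ lies in the stabilizer of $\bar y$ in $NM$. This stabilizer is $M$, so $s(G_x)$ fixes all of $\bar Y$. In both cases $s(G_x)$ fixes a point over $f(x)$. Lemma 1.1 now lifts $f$ to $\bar Y$, and this gives $\sigma$.

In general, consider the triples $(N',s,\sigma)$, where $N'\le N$ is closed and normal in $E$, and where $s:G\to E/N'$ and $\sigma:X\to Y/N'$ are compatible sections. There is one with $N'=N$, and we can pass to inverse limits along chains. By Zorn's lemma, some triple cannot be lifted any further. If $N'\neq1$, choose a proper open subgroup $N''$ of $N'$ which is normal in $E$. The finite case, applied to the preimages of $s(G)$ in $E/N''$ and of $\sigma(X)$ in $Y/N''$, lifts the triple. Hence $N'=1$. $\square$

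## 1.2 Countably based groups

**Proposition 1.4** *Let $G$ be countably based and strongly projective relative to a closed family $\mathcal G$. Then $\mathcal G=\mathcal G_X$ for a separated $G$-space $X$.*

*Proof:* Let $U_1\supseteq U_2\supseteq\cdots$ be open normal subgroups forming a base at $1$. Starting from a point $X_0$, we construct finite $G$-sets $X_n$ and equivariant maps $X_n\to X_{n-1}$ such that

(i) every $\Gamma\in\mathcal G$ has a fixed point in $X_n$;

(ii) every stabilizer in $X_n$ lies in $\Gamma U_n$ for some $\Gamma\in\mathcal G$;

(iii) for $g\notin U_n$, all fixed points of $g$ in $X_n$ have the same image in $X_{n-1}$.

Then $X=\varprojlim X_n$ satisfies $\mathcal G=\mathcal G_X$ by (i) and (ii), and is separated by (iii).

Given $X_{n-1}$, take an open normal $U\le U_n$ acting trivially on it, and let $\alpha:G\to B=G/U$ be the projection. Let $I$ be the disjoint union of the sets $B/C$, over all pairs $(C,z)$ with $C\in\alpha(\mathcal G)$ and $z\in X_{n-1}$ fixed by $C$. It maps to $X_{n-1}$ by $bC\mapsto bz$, and it satisfies (i) and (ii).

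Let $A=B^I\rtimes B$, where $B$ permutes the coordinates, and let $\beta:A\to B$ be the projection. Write $b_{[i]}\in B^I$ for the element with entry $b$ at $i$ and $1$ elsewhere. The subgroups
$$C_i=\{(b_{[i]},b)\mid b\in B,\ bi=i\}\qquad(i\in I)$$
generate a family $\mathcal A$. By (i) for $I$, the problem $(\alpha,\beta,\mathcal A)$ has local solutions. Let $G$ act on $X_n=\coprod_iA/C_i$ through a strong solution $\gamma$, and map $X_n$ to $I$ by $aC_i\mapsto\beta(a)i$. Then (i) and (ii) hold for $X_n$.

Suppose that $g\notin U$ fixes $aC_i$. Then $\gamma(g)=a(b_{[i]},b)a^{-1}$ with $b\neq1$. So $\beta(a)i$ is the only fixed point of $\alpha(g)$ in $I$ at which the $B^I$-component of $\gamma(g)$ has a non-trivial entry. This proves (iii). $\square$

# 2 Tools from valuation theory

## 2.1 Spaces of valuations

We identify valuations which have the same valuation ring. The valuation rings of $K$, including $K$ itself, form a closed subset $\mathrm{Val}(K)$ of $\{0,1\}^K$. The induced topology is the **patch topology**.

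**Facts 2.1** ([EP], Sections 3.2, 4.4, 5.2 and 5.3) *(a) The prolongations $w$ of a valuation of $K$ to $K^{sep}$ are conjugate, and the fixed fields of the groups $D_w$ are its henselisations. If $w'$ is a coarsening of $w$, then $D_w\subseteq D_{w'}$.*

*(b) (F. K. Schmidt) If a closed subgroup $\Gamma\le G_K$ fixes two incomparable valuations of $K^{sep}$, then it lies in the inertia group of their finest common coarsening. In particular $\Gamma$ is prosolvable, and $\Gamma=1$ if the two valuations are independent.*

Thus, for a non-empty compact $S\subseteq\mathrm{Val}(K)$, the set $\tilde S$ is a $G_K$-space, and the family $\mathcal G_S=\mathcal G_{\tilde S}$ is closed.

## 2.2 Traces of elements of norm one

Let $I$ be a finite set with at least two elements. Over any field, let $W_I$ be the torus of all quadruples $u=(u_1,\dots,u_4)$ of functions $u_j:I\to\mathbf G_m$ with $\prod_{i\in I}u_j(i)=1$. Define
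$$\phi_I:W_I\to\mathbf A^1,\qquad \phi_I(u)=\sum_{i\in I}\bigl(u_1(i)+u_2(i)-u_3(i)-u_4(i)\bigr).$$
We call $u$ **good** if at least one $u_j$ is not constant on $I$.

**Lemma 2.2** *The morphism $\phi_I$ is flat, has geometrically integral fibres, and is smooth at every good point.*

*Proof:* We may work over an algebraically closed field. A non-constant function on an integral variety is flat. In logarithmic coordinates, the differential of $\sum_iu_j(i)$ is the form $(\delta_i)\mapsto\sum u_j(i)\delta_i$ on the hyperplane $\sum\delta_i=0$. It vanishes only if $u_j$ is constant.

Now choose $i_0\ne i_1$ in $I$, and put $s=u_1(i_0)$ and $m=\prod_{i\ne i_0,i_1}u_1(i)$. Then $u_1(i_1)=1/(sm)$. The coordinate ring of $W_I$ is $R[s,s^{-1}]$, where $R$ is the Laurent polynomial ring in the remaining free coordinates. For a scalar $c$ we have
$$s(\phi_I-c)=s^2+rs+m^{-1},$$
where $r\in R$ involves at least the $3|I|$ distinct monomials $u_j(i)$ with $j\ge2$.

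If this polynomial were reducible over $R$, its two roots would have the unit $m^{-1}$ as their product. They would be scalar multiples of monomials, and $r$ would have at most two terms. So the polynomial is irreducible. Since $R$ is factorial, $\phi_I-c$ is a prime element of $R[s,s^{-1}]$. $\square$

If $I$ is a discrete $G_F$-set, we call $u\in W_I(F^{sep})$ **equivariant** if $u_j(\sigma i)=\sigma(u_j(i))$ for all $\sigma\in G_F$ and all $i,j$. In that case $\phi_I(u)\in F$.

**Lemma 2.3** *Let $F$ be an infinite field, $I$ a finite discrete $G_F$-set with $n\geq2$ elements, and $c\in F$. Assume that $c=0$, or that $I$ has two distinct isomorphic orbits. Then there is a good equivariant point $u$ with $\phi_I(u)=c$.*

*Proof:* By Galois descent, the equivariant functions from a finite discrete $G_F$-set to $F^{sep}$ are an $F$-form of the space of all functions. Since $F$ is infinite, they are Zariski dense in it.

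If $c=0$, choose an equivariant function $\zeta$ on $I$, without zeros, such that $\zeta^n$ is not constant. Let all four $u_j$ be $\zeta^n/\prod_i\zeta(i)$.

If $c\ne0$, let $\iota:O\to O'$ be an isomorphism between distinct orbits. Choose an equivariant function $\theta$ on $O$, without zeros, such that $b=\sum_{i\in O}\theta(i)^{-1}\neq0$, and put $a=\sum_{i\in O}\theta(i)$. For $z\in F^\times$, define
$$u^{[z]}(i)=z\theta(i),\qquad u^{[z]}(\iota i)=(z\theta(i))^{-1}\qquad(i\in O),$$
and $u^{[z]}=1$ outside $O\cup O'$. This function is equivariant. The product of its values is $1$, and their sum is $az+b/z+n-2|O|$.

Choose $z_1,\dots,z_4\in F^\times$ with
$$z_1+z_2=z_3+z_4,\qquad z_1^2\ne z_2^2,\qquad z_1z_2\ne z_3z_4,$$
and put $u_j=u^{[z_j]}$. Then
$$\phi_I(u)=b(z_1+z_2)\Bigl(\frac1{z_1z_2}-\frac1{z_3z_4}\Bigr)\ne0 .$$
Multiplying all $z_j$ by $\lambda\in F^\times$ divides this value by $\lambda$, so we can make it equal to $c$. Finally, $u^{[z]}$ can be constant only if $z^2\theta(i)^2=1$ for $i\in O$. Hence $u_1$ and $u_2$ are not both constant. $\square$

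**Observation 2.4** *Assume that $G_F$ acts transitively on $I$, and let $u$ be an equivariant point. Then $w(\phi_I(u))\ge0$ for every valuation $w$ of $F^{sep}$ fixed by $G_F$. If $F$ is real closed, then $|\phi_I(u)|\le8$.*

*Proof:* For fixed $j$, the elements $u_j(i)$ are conjugate over $F$, so they have the same value under $w$. Their product is $1$, so this value is $0$. If $F$ is real closed, they are two conjugate elements of absolute value $1$, and their sum lies in $[-2,2]$. $\square$

# 3 The absolute Galois group of a regularly closed field

## 3.1 A variety of solutions

The following proposition will give both Theorem 1' and Theorem 4. For Theorem 1' the variety $V$ will be a point.

**Proposition 3.1** *Let $K$ be infinite and regularly closed w.r.t. $\mathcal K$. Let $L/K$ be a finite Galois extension with group $B$, let $\alpha:G_K\to B$ be the restriction, and let $\beta:A\to B$ be an epimorphism of finite groups. Let $P\to Q$ be a map of finite $A$-sets whose fibres $P_q$ all have at least two elements. Let $V$ be a geometrically integral affine $K$-variety, and let $c_q\in L[V]$ $(q\in Q)$ satisfy $c_{aq}=\beta(a)c_q$ for $a\in A$.*

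*Assume that for each $F\in\mathcal K$ there are a homomorphism $\gamma_F:G_F\to A$ lifting $\alpha|_{G_F}$ and a simple point $y_F\in V(F)$ such that, for every $q\in Q$,*

*$(\ast)$ $\ c_q(y_F)=0$, or the stabilizer of $q$ in $\gamma_F(G_F)$ has two distinct isomorphic orbits on $P_q$.*

*Then there are a homomorphism $\gamma:G_K\to A$ lifting $\alpha$ and a point $y\in V(K)$ with the following property. If $\Gamma\le G_K$ is closed and $P_q$ is a single orbit of $\gamma(\Gamma)$, then $w(c_q(y))\geq0$ for every valuation $w$ of $K^{sep}$ fixed by $\Gamma$, and $c_q(y)\neq9$ if $\Gamma$ has order $2$.*

*Proof:* **1.** Let $Y$ be the affine $L$-scheme of all triples $(y,u,\xi)$ such that $y\in V$, the coordinates of $\xi\in\mathbf A^A$ are pairwise distinct, and $u\in\prod_qW_{P_q}$ satisfies
$$\phi_{P_q}(u|_{P_q})=c_q(y)\qquad\text{for all }q\in Q.$$
Here we regard $u$ as a quadruple of functions on $P$. By Lemma 2.2, $Y\to V_L$ is flat with geometrically integral fibres. Hence $Y$ is geometrically integral over $L$. Moreover, $Y$ is smooth at $(y,u,\xi)$ if $y$ is simple and all $u|_{P_q}$ are good.

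The group $A$ acts on $R=L[Y]$. On $L[V]$ it acts through $\beta$, and on the other coordinate functions by
$$a\cdot u_j(p)=u_j(ap),\qquad a\cdot\xi(a')=\xi(aa').$$
For $a\neq1$, the element $a\cdot\xi(1)-\xi(1)$ is a unit. So $Y\to Z:=\operatorname{Spec}R^A$ is an étale Galois cover with group $A$. By Galois descent, $R^A\otimes_KL=R^{\ker\beta}\subseteq R$. Therefore $Z$ is a geometrically integral affine $K$-variety.

**2.** Let $F\in\mathcal K$, and let $G_F$ act on $P$, $Q$ and $A$ through $\gamma_F$. Choose one $q$ from each $G_F$-orbit in $Q$, and let $F_q$ be the fixed field of its stabilizer. Then $c_q(y_F)\in F_q$. By $(\ast)$ and Lemma 2.3, there is a good $G_{F_q}$-equivariant point of $W_{P_q}$ over $c_q(y_F)$. These points extend uniquely to a $G_F$-equivariant quadruple $u$ on $P$. By Zariski density, there is also an injective equivariant function $\xi:A\to F^{sep}$.

The triple $(y_F,u,\xi)$ is a simple point of $Y$. The corresponding $L$-homomorphism $\eta:R\to K^{sep}$ satisfies $\sigma\circ\eta=\eta\circ\gamma_F(\sigma)$ for $\sigma\in G_F$. Hence its image in $Z$ is a simple $F$-rational point.

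**3.** Consequently, $Z$ has a $K$-rational point $R^A\to K$. Extend it $L$-linearly to $R^{\ker\beta}$, and then to $\eta:R\to K^{sep}$. For $\sigma\in G_K$, the maps $\sigma\circ\eta$ and $\eta$ agree on $R^A$. So there is a unique $\gamma(\sigma)\in A$ with
$$\sigma\circ\eta=\eta\circ\gamma(\sigma).$$
The map $\gamma$ is a continuous homomorphism, and restriction to $L$ shows that $\beta\gamma=\alpha$. Write $\eta$ as $(y,u,\xi)$. Then $y\in V(K)$, and $u$ is equivariant for the action of $G_K$ on $P$ through $\gamma$.

If $P_q$ is a single orbit of $\gamma(\Gamma)$, apply Observation 2.4 to $u|_{P_q}$ over the fixed field of $\Gamma$. This field is real closed if $\Gamma$ has order $2$. $\square$

## 3.2 Proof of Theorems 1 and 1'

*Proof of Theorem 1':* Identify $B$ with $\mathrm{Gal}(L/K)$, where $L$ is the fixed field of $\ker\alpha$. Let $V=\operatorname{Spec}K$ and $C=T\cup T^{-1}\cup\{9\}$. With $H$ ranging over the subgroups of $A$ which are *not* in $\mathcal A$, put
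$$P=\coprod_HA\times C,\qquad Q=\coprod_H(A/H)\times C,\qquad c_{(aH,c)}=c .$$
Here $A$ acts by left multiplication on the first factors. The fibre over $q=(aH,c)$ is $aH\times\{c\}$. It has at least two elements, because the trivial group is in $\mathcal A$.

Let $\gamma_F$ be a local solution, with image $D\in\mathcal A$. The stabilizer of $q$ in $D$ is $D\cap aHa^{-1}$. It is a proper subgroup of $aHa^{-1}$, since $H\notin\mathcal A$. It acts freely on $aH$, so it has at least two orbits there, and they are all isomorphic. Thus $(\ast)$ holds. Let $\gamma$ be the solution given by Proposition 3.1.

Let $w$ be a valuation which does not vanish on all of $T$, and choose $c\in C$ with $w(c)<0$. If $H=\gamma(D_w)$ were not in $\mathcal A$, the fibre over $(H,c)$ would be a single orbit of $\gamma(D_w)$. This would give $w(c)\ge0$, a contradiction. For a subgroup of order $2$, argue in the same way with $c=9$. $\square$

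*Proof of Theorem 1:* A finite field has no orderings and no non-trivial valuations, and it is not PAC. So $K$ is infinite. Apply Theorem 1' with a set $T$ witnessing that $S$ is uniformly non-trivial. $\square$

We shall need the following consequence. Part (a) is a version of the theorem of Frey and Prestel (compare [Po] and [MR]).

**Corollary 3.2** *Let $K$ be regularly closed w.r.t. a non-empty compact set $S$ of non-trivial valuations.*

*(a) $D_w\in\mathcal G_S$ for every non-trivial valuation $w$ of $K^{sep}$.*

*(b) If $D_w\not\subseteq D_{w'}$ for all distinct $w,w'\in\tilde S$, then $\tilde S$ is separated.*

*Proof:* (a) For a finite quotient $\alpha:G_K\to B$, apply Theorem 1' with $\beta=\mathrm{id}_B$, $\mathcal A=\alpha(\mathcal G_S)$ and $T=\{t\}$, where $w(t)\ne0$. This gives $\alpha(D_w)\in\alpha(\mathcal G_S)$. Now use that $\mathcal G_S$ is closed.

(b) Suppose that $g\neq1$ fixes $w,w'\in\tilde S$. By Fact 2.1(b), they have a common non-trivial coarsening. By (a), its decomposition group lies in $D_{w''}$ for some $w''\in\tilde S$. Then $D_w,D_{w'}\subseteq D_{w''}$, so $w=w''=w'$. $\square$

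# 4 Realizing strongly projective groups

## 4.1 Fields with a group action

In this subsection $X$ is a separated $G$-space, and $G$ is strongly projective relative to $\mathcal G_X$.

**Definition 4.1** *An **$X$-field** is an algebraically closed field $\Omega$ with a discrete action of $G$ by automorphisms, faithful on each $G_x$, together with a continuous equivariant map $X\to\mathrm{Val}(\Omega)$, $x\mapsto\mathcal O_x$. An **extension** of $X$-fields prolongs the action and each of the valuations.*

Trivial valuations are allowed here. The union of a chain of $X$-fields is an $X$-field. We let $G$ act on maps between $G$-sets by $g\cdot a=g\circ a\circ g^{-1}$.

**Lemma 4.2** *Let $\Omega$ be an $X$-field, and let $R$ be a finitely generated $\Omega$-domain with a discrete action of $G$ extending that on $\Omega$. Let $x\mapsto a_x$ be a locally constant equivariant map from $X$ to the set of simple points $R\to\Omega$. Then the algebraic closure $\Omega'$ of the quotient field of $R$ can be made an $X$-field extending $\Omega$ in such a way that the action extends that on $R$, and $r-a_x(r)$ lies in the maximal ideal of $\mathcal O'_x$ for all $r\in R$ and $x\in X$.*

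*Proof:* **1.** The Hahn series field $\Omega((t^{\mathbf Q}))$ is algebraically closed [ML]. Let $G$ act on coefficients, and let $\Omega^*$ be the subfield of series with open stabilizer. A series which is algebraic over $\Omega^*$ has a finite orbit and a closed stabilizer, so it lies in $\Omega^*$. Thus $\Omega^*$ is algebraically closed.

Let $\mathcal O_x^*\subseteq\Omega^*$ consist of the series without negative exponents whose constant term lies in $\mathcal O_x$. These valuation rings make $\Omega^*$ an $X$-field extending $\Omega$.

**2.** Let $J$ be the set of $\Omega$-embeddings $R\to\Omega^*\cap\Omega[[t]]$. It is a discrete $G$-set, since $R$ is finitely generated. We claim that for each $x$ there is some $\iota\in J$ which is fixed by $G_x$ and has constant term $a_x$.

By Galois descent, $\ker a_x$ is spanned over $\Omega$ by elements fixed by $G_x$. Choose among them a regular system of parameters $s_1,\dots,s_d$ at $a_x$. The completed local ring is $\Omega[[s_1,\dots,s_d]]$, and $G_x$ acts on its coefficients. Substitute for the $s_i$ algebraically independent elements of $t\,\Omega^G[[t]]$. These exist, since a power series ring has infinite transcendence degree, and they remain independent over the algebraic extension $\Omega$ of $\Omega^G$.

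We obtain a $G_x$-equivariant map $\iota:R\to\Omega[[t]]$. Since $\dim R=d$, it is injective, and its image is algebraic over $\Omega(\iota s_1,\dots,\iota s_d)\subseteq\Omega^*$. This proves the claim. By Lemma 1.1, there is a locally constant equivariant map $x\mapsto\iota_x\in J$ such that $\iota_x$ has constant term $a_x$.

**3.** Let $E$ be the profinite group of all pairs $(g,e)\in G\times\operatorname{Aut}(\Omega')$ such that $e$ acts on $R$ as $g$ does. It maps onto $G$. Let $Y$ be the set of all pairs $(x,j)$, where $j:\Omega'\to\Omega^*$ is an embedding extending $\iota_x$. Give the second coordinate the topology of pointwise convergence, with $\Omega^*$ discrete.

There are only finitely many $\iota_x$, so each element of $\Omega'$ has only finitely many possible images. Hence $Y$ is profinite. The group $E$ acts continuously on $Y$ by
$$(g,e)(x,j)=(gx,\,g\circ j\circ e^{-1}),$$
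and the kernel of $E\to G$ acts simply transitively on the fibres of $Y\to X$.

Proposition 1.3 now gives a discrete action of $G$ on $\Omega'$ extending that on $R$, and a continuous equivariant choice $x\mapsto j_x$ of extensions of the $\iota_x$. The rings $\mathcal O'_x=j_x^{-1}(\mathcal O_x^*)$ depend continuously and equivariantly on $x$. The last assertion holds because $j_x(r-a_x(r))\in t\,\Omega[[t]]$. $\square$

**Proposition 4.3** *Every $X$-field has an extension $\Omega$ with the following properties, where $K=\Omega^G$:*

*(a) $G$ acts faithfully, so that $\Omega=K^{sep}$ and $G=G_K$.*

*(b) Each $\mathcal O_x$ is non-trivial and has decomposition group $G_x$. Points in different orbits induce independent valuations on $K$.*

*(c) $K$ is regularly closed w.r.t. the fields $\Omega^{G_x}$.*

*Proof:* Given an $X$-field $\Omega$, we can apply Lemma 4.2 in three ways.

(i) For an open normal $U\le G$, take the polynomial ring $R=\Omega[z_b\mid b\in G/U]$, with $gz_b=z_{gb}$, and let all $a_x$ be the origin. In the extension, the kernel of the action lies in $U$.

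(ii) For a finite quotient $x\mapsto\bar x$ of $X$ onto $\bar X$, take $R=\Omega[z_b\mid b\in\bar X]$, with $gz_b=z_{gb}$. Let $a_x(z_b)$ be $1$ if $b=\bar x$, and $0$ otherwise. In the extension, $\mathcal O_x'$ is non-trivial. If $\bar x\ne\bar x'$, then every $\omega\in\Omega$ satisfies
$$\omega=\omega(1-z_{\bar x})+\omega z_{\bar x}\in\mathcal O'_x+\mathcal O'_{x'}.$$

(iii) Let $V$ be a geometrically integral affine variety over $\Omega^G$ with a simple point over every $\Omega^{G_x}$. By Lemma 1.1, these points can be chosen locally constant and equivariant in $x$. Take $R=\Omega[V]$. In the extension, the generic point of $V$ is fixed by $G$.

Let $\Omega_0$ be the given $X$-field. By transfinite induction, construct an extension $\Omega_{n+1}$ of $\Omega_n$ in which these steps have been carried out for all $U$, all $\bar X$, and all $V$ as in (iii) for $\Omega_n$. Put $\Omega=\bigcup_n\Omega_n$.

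Then (a) follows from (i). By (ii), the rings $\mathcal O_x$ are non-trivial and $\mathcal O_x+\mathcal O_{x'}=\Omega$ for $x\ne x'$. So they are distinct, and the stabilizer of $\mathcal O_x$ is $G_x$. If $x$ and $x'$ lie in different orbits, we can separate them in an $\bar X$ with trivial action. Then $z_{\bar x}\in K$, and $K=(\mathcal O_x\cap K)+(\mathcal O_{x'}\cap K)$. This proves (b).

For (c), let $V$ be a geometrically integral affine $K$-variety with simple points over all $\Omega^{G_x}$. By Lemma 1.1, finitely many points serve for all $x$. For large $n$, these points have coordinates in $\Omega_n$ and $V$ is defined over $\Omega_n^G$. Hence $V$ has a point over $\Omega_{n+1}^G$. $\square$

## 4.2 Proof of Theorem 2

**(2) $\Rightarrow$ (1):** The open sets $\{v\mid v(t)\neq0\}$, $t\in K^\times$, cover the compact set $S$. So $S$ is uniformly non-trivial, and Theorem 1 applies. Take $k=K$.

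**(1) $\Rightarrow$ (2):** By Proposition 1.4, we have $\mathcal G=\mathcal G_X$ with $X$ separated in either case. Let $G$ act on the algebraic closure of $k$ through $G\to G_k$. With trivial valuations, this is an $X$-field. Extend it by Proposition 4.3, and let $S=\{\mathcal O_x\cap K\mid x\in X\}$. This set is compact, being a continuous image of $X$, and $\mathcal G_S=\mathcal G_X$ by Fact 2.1(a). $\square$

# 5 Proof of Theorem 3

## 5.1 Valuations converging to the trivial valuation

Let $G$ be the free profinite group on a basis $g_1,g_2,\dots$ converging to $1$. Put
$$g_0=\lim_{n\to\infty}g_1g_2\cdots g_n,\qquad G_n=\overline{\langle g_n\rangle}\quad(n\geq0),$$
and let $\mathcal G$ be the family generated by the $G_n$. Let $X_m=\coprod_{n\le m}G/G_n$. Every open normal subgroup contains almost all $G_n$. So a non-trivial subgroup which lies in a member of $\mathcal G$ modulo every open normal subgroup has the same property for some $\mathcal G_{X_m}$. Thus $\mathcal G$ is closed.

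**1.** *$G$ is not strongly projective relative to $\mathcal G$.* Let $B=\mathbf F_2^2$. Let $\alpha$ send $g_1,g_2$ to a basis of $B$, and $g_n$ to $0$ for $n\ge3$. Let $A=\mathbf F_2^3$ have basis $a_0,a_1,a_2$, put $\beta(a_n)=\alpha(g_n)$, and let $\mathcal A$ consist of $0$ and the three groups $\langle a_n\rangle$. There are local solutions on all members of $\mathcal G$. A strong solution would send $g_n$ to $a_n$ for $n\le2$, and to $0$ for $n\geq3$. This would give $a_0=a_1+a_2$, which is false.

**2.** *Each $X_m$ is separated, and $G$ is strongly projective relative to $\mathcal G_{X_m}$.* We have $g_0=ag_{m+1}b$, where $a$ and $b$ lie in the closed subgroup generated by the other basis elements. So $g_0,\dots,g_m,g_{m+2},g_{m+3},\dots$ is again a basis converging to $1$. The images of $g_0,\dots,g_m$ under a solution can therefore be prescribed independently, which gives strong projectivity. Free factors are malnormal ([RZ], Theorem 9.1.12), and conjugates of distinct free factors meet trivially. Hence $X_m$ is separated.

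**3.** Being projective, $G$ is an absolute Galois group in every characteristic ([FJ], Corollary 23.1.2). So it acts faithfully and discretely on an algebraically closed field $\Omega_{-1}$ of the given characteristic. For $m\ge0$, make $\Omega_{m-1}$ an $X_m$-field by keeping the valuations already constructed and attaching the trivial valuation to the points of $G/G_m$. Let $\Omega_m$ be an extension as in Proposition 4.3.

Put $\Omega=\bigcup_m\Omega_m$ and $K=\Omega^G$, so that $G_K=G$. The valuations attached to the trivial coset in $G/G_n$ define a non-trivial valuation $w_n$ of $\Omega$ with decomposition group $G_n$. The restrictions $v_n$ of the $w_n$ to $K$ are pairwise independent, since any two of them are independent on $\Omega_m^G$ for all large $m$. With $S=\{v_0,v_1,\dots\}$ we have $\mathcal G_S=\mathcal G$.

**4.** *$K$ is regularly closed w.r.t. $S$.* Let $V$ be a geometrically integral affine $K$-variety with a simple point over every $\Omega^{G_n}$. Any one of these points is fixed by almost all $G_n$, so finitely many points serve for all $n$. For large $m$, they have coordinates in $\Omega_m$ and $V$ is defined over $\Omega_m^G$. By Proposition 4.3(c), $V$ has a point over $\Omega_m^G\subseteq K$. This proves Theorem 3(a). $\square$

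Note that $w_n$ is trivial on $\Omega_{n-1}$. So the $v_n$ converge to the trivial valuation, in accordance with Theorem 1.

## 5.2 A family without a compact set of valuations

Let $p$ be an odd prime, $I$ an uncountable set, and $Z=\mathbf Z_p^I$. The group $\Lambda=1+p\mathbf Z_p\cong\mathbf Z_p$ acts on $Z$ by multiplication, freely outside $0$. Let $\Phi$ be the free profinite group on the pointed space consisting of two copies $\{a_z\}$ and $\{b_z\}$ of $Z$, joined at the base point $a_0=b_0=1$. Put
$$G=\Phi\rtimes\Lambda,\qquad\Gamma_z=\overline{\langle a_z,b_z\rangle}.$$
For $z\ne0$, the group $\Gamma_z$ is free of rank $2$. The family $\mathcal G$ generated by the $\Gamma_z$ is closed, by compactness of $G\times Z$.

**1.** *Condition (1) holds.* Let $(\alpha,\beta,\mathcal A)$ have local solutions. Since $\Lambda$ is projective, we can lift $\alpha|_\Lambda$ to $A$. Then $\Lambda$ acts on $A^2$ and $B^2$ by conjugation. It acts freely on the clopen set $Z_0=\{z\mid\alpha(\Gamma_z)\ne1\}$. By Lemma 1.1, the map $z\mapsto(\alpha(a_z),\alpha(b_z))$ lifts on $Z_0$ to a locally constant equivariant map into $\{(a,b)\in A^2\mid\langle a,b\rangle\in\mathcal A\}$. Extending it by $(1,1)$ outside $Z_0$, we obtain a strong solution.

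If $\mathcal A$ consists of all subgroups, local solutions always exist, since the $\Gamma_z$ are free. So $G$ is projective, and hence is itself an absolute Galois group.

**2.** Suppose that (2) holds, with $G=G_K$, and let $T$ witness that $S$ is uniformly non-trivial. For $w\in\tilde S$ and $f\in K^{sep}$, put
$$e_w=\max_{t\in T}|w(t)|>0,\qquad\rho_f(w)=\sup\{r\in\mathbf Q\mid w(f)\ge re_w\}\in[-\infty,\infty].$$
Each condition $w(f)\geq re_w$ defines a clopen set, so $\rho_f$ is continuous. It takes the same value at comparable members of $\tilde S$.

The closed set $C=\{(z,w)\in Z\times\tilde S\mid\Gamma_z\subseteq D_w\}$ projects onto $Z$. For $z\ne0$, the group $\Gamma_z$ is not prosolvable, so by Fact 2.1(b) the valuations it fixes are pairwise comparable. Hence
$$\bar\rho_f(z)=\rho_f(w)\qquad\text{for }(z,w)\in C,\ z\neq0,$$
is well defined. This function on $Z\setminus\{0\}$ has a closed graph and a compact target, so it is continuous. Also $\bar\rho_{\lambda f}(\lambda z)=\bar\rho_f(z)$ for $\lambda\in\Lambda$.

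**3.** By [Gl], Theorem 2, $Z$ is the Stone–Čech compactification of the set of points with all but countably many coordinates equal to $1$. This set avoids $0$, so $\bar\rho_f$ extends continuously to $0$. The extension satisfies $\bar\rho_{\lambda f}(0)=\bar\rho_f(0)$.

By compactness, some pair $(0,w)$ lies in the closure of $\{(z,w')\in C\mid z\ne0\}$. Then $\rho_f(w)=\bar\rho_f(0)$ for all $f$. Therefore $\{f\mid\rho_f(w)\ge0\}$ is stable under $\Lambda$. This set is the valuation ring of a non-trivial coarsening of $w$, so $\Lambda\in\mathcal G$ by Corollary 3.2(a). But all members of $\mathcal G$ lie in $\Phi$. This contradiction proves Theorem 3(b). $\square$

# 6 Block approximation

*Proof of Theorem 4:* We may assume that $S\neq\emptyset$. Let $V\subseteq\mathbf A^d$, $a_w$ and $\epsilon_w$ be given. By compactness of $S$, there is a locally constant invariant map $w\mapsto t_w\in K^\times$ with $w(t_w)>0$. After replacing $\epsilon_w$ by $t_w\epsilon_w$, it suffices to achieve $w(y_i-a_{w,i})\ge w(\epsilon_w)$.

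Choose an open normal subgroup $U$ of $G_K$ which contains no $D_w$ with $w\in\tilde S$, and put $\bar G=G_K/U$. By Corollary 3.2(b), $\tilde S$ is separated. Apply Lemma 1.2 to $U$ and $f(w)=(a_w,\epsilon_w)$ to obtain a finite quotient $\bar X$ of $\tilde S$, and write $f(b)=(a_b,\epsilon_b)$ for $b\in\bar X$. Choose a finite Galois extension $L/K$ such that $G_L\subseteq U$ and $G_L$ acts trivially on $\bar X$. Then all $a_b$ are $L$-rational.

We use Proposition 3.1 with $A=B=\mathrm{Gal}(L/K)$ and $\beta=\mathrm{id}$. With $H$ ranging over the non-trivial subgroups of $\bar G$, put
$$P=\coprod_H\bar X\times\bar G\times\{1,\dots,d\},\qquad Q=\coprod_H\bar X\times(\bar G/H)\times\{1,\dots,d\},$$
$$c_{(b,gH,i)}(y)=\frac{y_i-a_{b,i}}{\epsilon_b}.$$

Over the fixed field of $D_w$, take $a_w$ as the local point. Let $q=(b,gH,i)$. If $f(b)=f(w)$, then $c_q(a_w)=0$. Otherwise, by the choice of $\bar X$, the stabilizer of $q$ in $D_w$ lies in $U$, and so it acts trivially on $P_q$. Thus $(\ast)$ holds, and we obtain a point $y\in V(K)$.

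Now let $w\in\tilde S$. Let $b$ be its image in $\bar X$, and let $H\neq1$ be the image of $D_w$ in $\bar G$. For each $i$, the fibre over $(b,H,i)$ is a single orbit of $D_w$. Hence $w(y_i-a_{w,i})\ge w(\epsilon_w)$. $\square$
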